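\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cat}[1]{\mathcal{#1}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inj}{\mathrm{in}}
\newcommand{\coalg}[1]{\mathrm{CoAlg}(#1)}
\newcommand{\Sh}{\mathrm{Sh}(\Cat{S})}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\cons}{\mathbin{::}}

\title{On the Existence of Final Coalgebras\\ for Polynomial Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct a locally Cartesian closed pretopos with a natural number
object in which a polynomial endofunctor, indexed by $2^{\N}$, has no
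final coalgebra. Consequently the free such category has neither all
M-types nor all W-types. We give a necessary and sufficient condition
on an object $I$ for all polynomial functors indexed by its finite
powers to have final coalgebras. For finitary polynomial functors, and
for nested coinductive types, we show that local Cartesian closure and
disjointness of coproducts are not needed.
\end{abstract}

\section*{Introduction}

This paper asks when a polynomial endofunctor
\begin{equation}
  \label{eq:P}
  P(X) = \sum_{i : I} \Omega_{i} \times X^{A_{i}}
\end{equation}
of a category $\Cat{C}$ has a final coalgebra, also called an M-type.
Santocanale \cite{santocanale} showed that it has one when $I$ is a
finite set and $\Cat{C}$ (1) is locally Cartesian closed, (2) has
finite disjoint coproducts, and (3) has a natural number object $\N$.
Van den Berg and De Marchi \cite{bdm} extended this to any object $I$
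with decidable equality. The statement one would like is that (1)--(3)
suffice for every object $I$.

We show that this statement is false, even in a pretopos and even for
$I = 2^{\N}$. We identify the property of $I$ that has to replace
decidability, and prove that it is necessary and sufficient without
assuming (2). When $I$ is finite we prove that any Cartesian closed
category with finite coproducts, a natural number object and split
idempotents will do. The three results concern the same operation,
which is best seen on the running example of \cite{santocanale}.

\begin{example}
  \label{ex:main}
  In the category of sets, the final coalgebra of $X + X^{2}$ consists
  of the infinite terms built from a unary symbol $f$ and a binary
  symbol $g$. To store such a term in a complete ternary tree, with one
  direction for $f$ and two for $g$, something has to be put in the
  unused directions. Santocanale puts there a new symbol $\bot$, and
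  then selects the well formed trees by a logical formula. Let us put
  there the term itself:
  \begin{align*}
    f(t) &\ \text{ has the sons }\ t,\ f(t),\ f(t), \\
    g(t_{1},t_{2}) &\ \text{ has the sons }\ g(t_{1},t_{2}),\ t_{1},\ t_{2}.
  \end{align*}
  Conversely, every complete ternary tree labelled by $f$ and $g$
  yields a term if we ignore the unused directions. So the terms are a
  retract of the complete trees, and no formula is required.
\end{example}

For a general $I$, filling the unused directions means turning a son
that is defined only if $i = j$ into a son that is always defined. We
call such an operation a \emph{padding}. Decidable equality provides
one by a case distinction. The functor for which we show that no
substitute is available is
\begin{equation}
  \label{eq:L}
  L(X) = \sum_{\alpha : 2^{\N}} X^{[\alpha = 0]}\,.
\end{equation}
A tree for $L$ is a binary sequence $\alpha_{0}$, followed by a second
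one $\alpha_{1}$ provided that $\alpha_{0} = 0$, by a third one provided
that also $\alpha_{1} = 0$, and so on. We build a sheaf topos on binary
words of length less than $\omega^{2}$, and we measure how many blocks
of length $\omega$ a sheaf can inspect. The sheaves for which this
number is finite form a locally Cartesian closed pretopos. The sheaf
$L^{k}(1)$ inspects at least $k$ blocks, so no object of this pretopos
contains all of them.

\medskip

The earlier theorems covering every $I$ assume more than (1)--(3), or
something else in place of (2). M-types exist in toposes with a natural
number object \cite{jptww}, in quasitoposes with one \cite{schroeder},
and in categories satisfying (1)--(2) that have W-types, that is,
initial algebras of polynomial functors \cite{aag,bdm}. In type theory
they can be obtained as limits of the sequence $P^{n}(1)$, defined by
recursion into a universe \cite{acs}. Our counterexample shows that
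some such assumption is unavoidable. To our recollection the question,
and the expectation of a negative answer, go back to van den Berg and
De Marchi; we know of no earlier counterexample. Since \eqref{eq:L} is
defined from $\N$ alone, the failure already occurs in the initial
category with properties (1)--(3). Such initial models were among the
motivations of \cite{santocanale}.

Several ideas below are borrowed. The passage from a monic algebra to a
final coalgebra is due to \cite{bdm}; we give a proof that avoids
coproducts by means of a corecursive algebra \cite{cuv}. The covers of
our site are modelled on the uniform covers of Cantor space used in
\cite{xuescardo}. Restricting to sheaves of finite depth is analogous
to the use of bounded bisimulation in \cite{gz}.

\medskip

Section \ref{sec:prel} states the theorems and fixes the notation.
Section \ref{sec:retraction} develops Example \ref{ex:main} and settles
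the finitary case. Section \ref{sec:characterization} characterizes the
good index objects, and Section \ref{sec:counterexample} constructs the
counterexample. Section \ref{sec:further} draws two more consequences
from that construction.

\section{Preliminaries}
\label{sec:prel}

We shall prove three theorems. To state the first, call
\emph{$\nu$-terms} the expressions
\[
  \tau \;::=\; X \mid B \mid \tau \times \tau \mid \tau + \tau
  \mid \tau^{B} \mid \nu X.\tau\,,
\]
where $X$ is a variable and $B$ is an object of $\Cat{C}$. A $\nu$-term
in $m$ variables denotes a functor $\Cat{C}^{m} \to \Cat{C}$, provided
that the final coalgebras named by its binders $\nu$ exist for all
values of their parameters. We write $\coalg{F}$ for the category of
coalgebras of an endofunctor $F$.

\begin{theorem}
  \label{thm:finite}
  \leavevmode
  \begin{enumerate}
  \item[(i)] Let $\Cat{C}$ be a Cartesian closed category with finite
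    coproducts, a natural number object and split idempotents. Then
    every $\nu$-term denotes a functor. In particular every endofunctor
    $F$ denoted by a $\nu$-term has a final coalgebra. If $\Cat{C}$ has
    finite limits, so does $\coalg{F}$.
  \item[(ii)] Let $\Cat{C}$ be an extensive category with finite
    limits, and let the endofunctors $G_{1},\ldots,G_{n}$ preserve
    finite limits. If $\Omega \times \prod_{i} G_{i}$ has a final
    coalgebra for every object $\Omega$, then
    $\coalg{\sum_{i} \Omega_{i} \times G_{i}}$ has finite limits for all
    objects $\Omega_{1},\ldots,\Omega_{n}$.
  \end{enumerate}
\end{theorem}

Part (i) contains the result of \cite{santocanale} on finitary
polynomial functors. Part (ii) contains its abstract form
\cite[Theorem 1.1]{santocanale}, which assumes in addition that
$\Cat{C}$ is locally Cartesian closed and that the $G_{i}$ and the
cofree coalgebra functor have left adjoints.

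In a locally Cartesian closed category we use extensional dependent
type theory as internal language \cite{hofmann}. A family
$(A_{i})_{i : I}$ is an arrow $A \to I$, and $[i = j]$ is the family
given by the diagonal of $I$. A \emph{polynomial functor indexed by
  $I$} is a functor \eqref{eq:P}, for two families $\Omega$ and $A$
over $I$. Put
\[
  D_{I}(X) = \sum_{i,j : I} X^{[i = j]}\,.
\]

\begin{definition}
  An \emph{$I$-padding} on an object $R$ is an arrow
  $\delta : D_{I}(R) \to R$ such that, for $i : I$ and $r,r' : R$,
  the equation $\delta(i,i,\lambda p.r) = \delta(i,i,\lambda p.r')$
  implies $r = r'$.
\end{definition}

\begin{theorem}
  \label{thm:characterization}
  Let $\Cat{C}$ be a locally Cartesian closed category with a natural
  number object. For an object $I$ the following are equivalent:
  \begin{enumerate}
  \item[(a)] for all $k \geq 1$, every polynomial functor indexed by
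    $I^{k}$ has a final coalgebra;
  \item[(b)] the functor $D_{I}$ has a final coalgebra;
  \item[(c)] $I$ is a subobject of an object with an $I$-padding.
  \end{enumerate}
  In this case the categories of coalgebras of the functors in (a) have
  finite limits.
\end{theorem}

A coalgebra is \emph{weakly final} if it receives at least one morphism
from every coalgebra. A \emph{fixed point} of $F$ is an object $X$ with
$X \cong FX$.

\begin{theorem}
  \label{thm:counterexample}
  There is a locally Cartesian closed pretopos with a natural number
  object in which the functor $L$ of \eqref{eq:L} has no weakly final
  coalgebra, and $1 + L$ has no fixed point. The same failures occur in
  the free locally Cartesian closed pretopos with a natural number
  object, and in the free category with properties (1)--(3).
\end{theorem}

We compose arrows from right to left. Locally Cartesian closed
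categories are assumed to have a terminal object. In a Cartesian closed
category a natural number object supports recursion with parameters,
and two arrows satisfying the same recursion are equal. In a locally
Cartesian closed category it also supports recursion into a family over
$\N$, and induction. For $e : A^{\N}$ and $a : A$ we write $e^{+}$ for
$\lambda n.e_{n+1}$, we write $a \cons e$ for the sequence with head $a$
and tail $e$, and $\bar{a}$ for the constant sequence.

We use three standard facts on coalgebras. The structure arrow of a
final coalgebra, or of an initial algebra, is invertible. If $\Cat{C}$
has pullbacks and $F$ preserves them, as polynomial functors do, then
$\coalg{F}$ has pullbacks; so it has finite limits as soon as it has a
terminal object. Finally, if idempotents split in $\Cat{C}$, then they
split in $\coalg{F}$: when an idempotent endomorphism of $(Y,c)$ splits
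as $ir$ with $ri = \id$, the structure $F(r)\,c\,i$ makes $i$ and $r$
into morphisms. The next lemma is folklore.

\begin{lemma}
  \label{lemma:cocone}
  Let $\Cat{D}$ be a category in which idempotents split.
  \begin{enumerate}
  \item[(i)] Suppose given an object $W$ and arrows $h_{Y} : Y \to W$,
    one for each object $Y$, such that $h_{Y'}v = h_{Y}$ for all
    $v : Y \to Y'$. Then $\Cat{D}$ has a terminal object.
  \item[(ii)] Suppose given functors $K : \Cat{D} \to \Cat{E}$ and
    $U : \Cat{E} \to \Cat{D}$ with $UK = \id$. Then $\Cat{D}$ has limits
    of every shape for which $\Cat{E}$ has limits.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) Taking $v = h_{W}$ shows that $h_{W}$ is idempotent. Write
  $h_{W} = ir$ with $ri = \id_{T}$. For any $g : Y \to T$ we have
  $h_{Y} = h_{W}ig = ig$. Hence $rh_{Y}$ is the only arrow from $Y$ to
  $T$.

  (ii) Let $\Delta$ be a diagram in $\Cat{D}$ and let $\Lambda$ be a
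  limit cone over $K\Delta$. For each cone $Y$ over $\Delta$, apply $U$
  to the unique morphism of cones $KY \to \Lambda$. The resulting arrows
  $Y \to U\Lambda$ satisfy (i) in the category of cones over $\Delta$,
  in which idempotents split.
\end{proof}

\section{Coalgebras as Automata, a Retraction}
\label{sec:retraction}

Until the proof of Theorem \ref{thm:finite}(ii), $\Cat{C}$ is a
Cartesian closed category with a natural number object and split
idempotents. Fix an object $A$. An \emph{automaton} with outputs in
$\Omega$ is a coalgebra for $\Omega \times (-)^{A}$, that is, an object
$Y$ with an output $o : Y \to \Omega$ and an action
$(y,a) \mapsto y \cdot a$. Let $Y'$ have outputs in $\Omega'$ and let
$\kappa : \Omega \to \Omega'$. A \emph{morphism along $\kappa$} is an
arrow $v : Y \to Y'$ that commutes with the actions and satisfies
$o'v = \kappa o$.

We make $W(\Omega) = \Omega \times \Omega^{\N \times A^{\N}}$ into an
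automaton by
\begin{equation}
  \label{eq:W}
  o(b,\varphi) = b\,, \qquad
  (b,\varphi) \cdot a =
  \bigl(\,\varphi(0,\bar{a}),\ \lambda (n,e).\varphi(n+1,a \cons e)\,\bigr)\,.
\end{equation}
Then $W$ is a functor and $W(\kappa)$ is a morphism along $\kappa$.

\begin{lemma}
  \label{lemma:automata}
  Each automaton $Y$ has a morphism $h_{Y} : Y \to W(\Omega)$, in such a
  way that $h_{Y'}v = W(\kappa)h_{Y}$ for every morphism $v$ along
  $\kappa$. Consequently $\Omega \times (-)^{A}$ has a final coalgebra.
  Moreover, the structure arrow
  $W(\Omega) \to \Omega \times W(\Omega)^{A}$ has a section.
\end{lemma}
\begin{proof}
  By recursion in $\Omega^{Y \times A^{\N}}$, define
  \begin{equation}
    \label{eq:h}
    \begin{gathered}
      \rho_{0}(y,e) = o(y \cdot e_{0})\,, \qquad
      \rho_{n+1}(y,e) = \rho_{n}(y \cdot e_{0},e^{+})\,, \\
      h_{Y}(y) = \bigl(\,o(y),\ \lambda (n,e).\rho_{n}(y,e)\,\bigr)\,.
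    \end{gathered}
  \end{equation}
  We have $\rho_{0}(y,\bar{a}) = o(y \cdot a)$ and
  $\rho_{n+1}(y,a \cons e) = \rho_{n}(y \cdot a,e)$, so $h_{Y}$ is a
  morphism. If $v$ is a morphism along $\kappa$, then
  $\rho'_{n}(vy,e)$ and $\kappa\rho_{n}(y,e)$ satisfy the same
  recursion. Thus $h_{Y'}v = W(\kappa)h_{Y}$, and Lemma
  \ref{lemma:cocone}(i) gives the final coalgebra.

  The section sends $(b,\lambda a.(b_{a},\varphi_{a}))$ to
  $(b,\varphi)$, where $\varphi(0,e) = b_{e_{0}}$ and
  $\varphi(n+1,e) = \varphi_{e_{0}}(n,e^{+})$.
\end{proof}

Assume now that $\Cat{C}$ also has finite coproducts. For
$X = (X_{1},\ldots,X_{m})$ put $|X| = \prod_{k} X_{k}$. A
\emph{monomial} is a functor naturally isomorphic to one of the form
$\Omega \times \prod_{k} X_{k}^{A_{k}}$. Monomials are closed under
finite products and under the operations $(-)^{B}$. In particular $WQ$
is a monomial whenever $Q$ is.

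\begin{definition}
  A functor $F : \Cat{C}^{m} \to \Cat{C}$ is \emph{tame} if there are a
  monomial $Q$ and natural transformations
  \[
    p : |X| \times FX \to QX\,, \qquad d : QX \to FX
  \]
  whose composite is the second projection.
\end{definition}

The factor $|X|$ supplies the values to be put in the unused
directions.

\begin{lemma}
  \label{lemma:tamefinal}
  A tame endofunctor $F$ has a final coalgebra. If $\Cat{C}$ has finite
  limits, so does $\coalg{F}$.
\end{lemma}
\begin{proof}
  Define $K : \coalg{F} \to \coalg{Q}$ by
  $K(Y,c) = (Y,p\langle \id,c\rangle)$, and $U$ in the other direction
  by $U(Y,q) = (Y,dq)$. By naturality these are functors, acting as the
  identity on arrows, and $UK = \id$. By Lemma \ref{lemma:automata},
  $\coalg{Q}$ has a terminal object. Since $Q$ preserves pullbacks,
  $\coalg{Q}$ has finite limits if $\Cat{C}$ does. Now apply Lemma
  \ref{lemma:cocone}(ii).
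\end{proof}

\begin{lemma}
  \label{lemma:tameclosure}
  Constants and projections are tame. If $F$ and $F'$ are tame, so are
  $F \times F'$, $F^{B}$ and $F + F'$.
\end{lemma}
\begin{proof}
  Constants and projections are monomials. For $F \times F'$ use
  $Q \times Q'$, with $(x,u,u') \mapsto (p(x,u),p'(x,u'))$ and
  $d \times d'$. For $F^{B}$ use $Q^{B}$, with
  $(x,u) \mapsto \lambda b.p(x,ub)$ and $d^{B}$.

  For the sum write $Q = \Omega \times M$ and $Q' = \Omega' \times M'$,
  where $M$ and $M'$ are products of powers of the variables. Constant
  functions give natural arrows $\eta : |X| \to MX$ and
  $\eta' : |X| \to M'X$. By distributivity,
  \[
    Q \times M' + Q' \times M \;\cong\;
    (\Omega + \Omega') \times M \times M'
  \]
  is a monomial. Map $|X| \times (FX + F'X)$ into it by
  \[
    (x,\inj_{1}u) \mapsto \inj_{1}(p(x,u),\eta'x)\,, \qquad
    (x,\inj_{2}u') \mapsto \inj_{2}(p'(x,u'),\eta x)\,,
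  \]
  and map it to $FX + F'X$ by $d\pi_{1} + d'\pi_{1}$.
\end{proof}

\begin{lemma}
  \label{lemma:tamenu}
  Let $F : \Cat{C}^{m} \times \Cat{C} \to \Cat{C}$ be tame, and suppose
  that each $F(X,-)$ has a final coalgebra $c_{X} : HX \to F(X,HX)$.
  Then the functor $H$ is tame.
\end{lemma}
\begin{proof}
  Write $Q(X,Y) = Q_{0}X \times Y^{A}$. An automaton $(V,q)$ with
  outputs in $Q_{0}X$ gives an $F(X,-)$-coalgebra $(V,dq)$. Let
  $b_{V} : V \to HX$ be its unique morphism to the final coalgebra. If
  $g : X \to X'$ and $v : V \to V'$ is a morphism along $Q_{0}g$, then
  \begin{equation}
    \label{eq:b}
    b_{V'}\,v = H(g)\,b_{V}\,.
  \end{equation}
  Indeed, both sides are morphisms of $F(X',-)$-coalgebras from
  $(V,F(g,\id)\,dq)$ to $HX'$: the left side by naturality of $d$, and
  the right side by the definition of $H(g)$.

  We use the monomial $WQ_{0}$. Put $d'_{X} = b_{W(Q_{0}X)}$, which is
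  natural by \eqref{eq:b}. Next make $V_{X} = |X| \times HX$ into an
  automaton with outputs in $Q_{0}X$. If
  $p(x,y,c_{X}y) = (z,u)$ in $Q_{0}X \times (HX)^{A}$, set
  \[
    o(x,y) = z\,, \qquad (x,y) \cdot a = (x,ua)\,.
  \]
  By naturality of $p$, the arrow $|g| \times H(g)$ is a morphism along
  $Q_{0}g$. Hence $p'_{X} = h_{V_{X}}$ is natural, by Lemma
  \ref{lemma:automata}.

  Let $q$ be the structure of $V_{X}$ and $\pi : V_{X} \to HX$ the
  projection. Then
  \[
    F(\id,\pi)\,d\,q(x,y) = d\,Q(\id,\pi)\,q(x,y)
    = d\,p(x,y,c_{X}y) = c_{X}y\,,
  \]
  so $\pi = b_{V_{X}}$. Equation \eqref{eq:b} with $g = \id$ now gives
  $d'_{X}p'_{X} = b_{V_{X}} = \pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}(i)]
  We show, by induction on the number of symbols, that every $\nu$-term
  denotes a tame functor. Lemma \ref{lemma:tameclosure} covers all cases
  except $\nu Y.\tau$. Let $\tau$ denote $F$. Replacing the free
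  variables other than $Y$ by objects does not change the size of
  $\tau$. So each $F(X,-)$ is tame by induction, and has a final
  coalgebra by Lemma \ref{lemma:tamefinal}. Lemma \ref{lemma:tamenu}
  completes the induction. The remaining assertions follow from Lemma
  \ref{lemma:tamefinal}.
\end{proof}

There is no conflict with \cite[\S 5.2]{santocanale}. The example there
shows that disjointness is needed for the particular construction of
that paper, applied to modal operators $G_{i}$. For general $G_{i}$
there is no natural arrow $X \to G_{i}X$, and we too use a sink state.

\begin{proof}[Proof of Theorem \ref{thm:finite}(ii)]
  Let $P = \sum_{i} \Omega_{i} \times G_{i}$. An extensive category with
  finite limits is distributive, and its sum functor
  $\Cat{C}^{n} \simeq \Cat{C}/n \to \Cat{C}$ preserves pullbacks and
  equalizers; see \cite{clw}. Hence $P$ preserves them, and it is enough
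  to find a final coalgebra.

  For $S = 1$ and $S = 2$ put
  \[
    P_{S} = S + P\,, \qquad
    Q_{S} = \Bigl(S + \sum_{i} \Omega_{i}\Bigr) \times \prod_{i} G_{i}\,.
  \]
  Distributing and projecting gives a natural transformation
  $d : Q_{S} \to P_{S}$. Let $\bot_{i}$ be the point
  $G_{i}(\inj_{2}) : 1 \cong G_{i}1 \to G_{i}(X + 1)$. Define
  $p : P_{S}X \to Q_{S}(X + 1)$, naturally in $X$, by applying
  $P_{S}(\inj_{1})$ and filling each missing coordinate with $\bot_{i}$.
  Then $dp = P_{S}(\inj_{1})$.

  A $P_{S}$-coalgebra $(X,c)$ gives, functorially, a $Q_{S}$-coalgebra
  on $X + 1$. Its structure is $pc$ on $X$, and is
  $(*,\bot_{1},\ldots,\bot_{n})$ on $1$, for a fixed point $*$ of the
  object $S$. Let $W$ be the final $Q_{S}$-coalgebra, and regard
  $Q_{S}$-coalgebras as $P_{S}$-coalgebras through $d$. The composites
  $X \to X + 1 \to W$ are morphisms of $P_{S}$-coalgebras and satisfy
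  Lemma \ref{lemma:cocone}(i). So $P_{S}$ has a final coalgebra
  $T_{S} \cong S + PT_{S}$.

  We remove the summand $S$ by equalizing two relabellings, a device
  used in \cite{gh,bdm}. The two injections $1 \to 2$ make $T_{1}$ into
  a $P_{2}$-coalgebra in two ways, and so induce arrows
  $a_{1},a_{2} : T_{1} \to T_{2}$. Let $m : T \to T_{1}$ be their
  equalizer. Through the structure isomorphisms, $a_{k}$ becomes
  $\inj_{k} + Pa_{k}$. Since coproducts are disjoint, the equalizer of
  these two arrows is $\inj_{2}\,Pm : PT \to 1 + PT_{1}$. Therefore the
  structure of $T_{1}$ restricts to an arrow $T \to PT$.

  Let $Y$ be a $P$-coalgebra and $h : Y \to T_{1}$ the unique morphism
  of $P_{1}$-coalgebras. Both $a_{1}h$ and $a_{2}h$ are morphisms out of
  the same $P_{2}$-coalgebra $Y$, so $h$ factors through $m$. The factor
  is a morphism of $P$-coalgebras because $\inj_{2}\,Pm$ is monic, and
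  it is the only one because $m$ is monic.
\end{proof}

\section{A Characterization of the Index Objects}
\label{sec:characterization}

In this section $\Cat{C}$ is locally Cartesian closed and has a natural
number object. No colimit is assumed, not even an initial object. We
first let the states of an automaton have sorts. Given a graph
$s,t : E \to Z$ and a family $\Omega$ over $Z$, an \emph{automaton over
  the graph} is a family $Y$ over $Z$ with outputs
$o : Y_{z} \to \Omega_{z}$ and with an action $y \cdot a : Y_{ta}$,
defined for $a : E$ and $y : Y_{sa}$. These are the coalgebras of the
endofunctor $\Omega \times_{Z} \Pi_{s}t^{*}(-)$ of $\Cat{C}/Z$.

\begin{lemma}
  \label{lemma:graph}
  For every graph and every family of outputs there is a final
  automaton.
\end{lemma}
\begin{proof}
  Call $e : E^{\N}$ an \emph{$n$-path} if $te_{i} = se_{i+1}$ for all
  $i,j : \N$ with $i + j + 1 = n$. The hypothesis $k + 1 = 0$ implies
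  any equation $u = v$, as one sees from the function with value $u$ at
  zero and $v$ at successors. Hence every $e$ is a $0$-path. By cases on
  $i$ and injectivity of the successor, $e$ is an $(n+1)$-path if and
  only if $te_{0} = se_{1}$ and $e^{+}$ is an $n$-path. Put
  \[
    W_{z} = \Omega_{z} \times \prod_{(n,e)} \Omega_{te_{n}}\,,
  \]
  where the product is over the pairs such that $e$ is an $n$-path and
  $se_{0} = z$.

  By the two facts on paths, formula \eqref{eq:W} is well typed and
  makes $W$ an automaton over the graph. Likewise \eqref{eq:h} defines,
  by dependent recursion, elements $\rho_{n}(y,e) : \Omega_{te_{n}}$ for
  $n$-paths $e$ and $y : Y_{se_{0}}$. As before,
  $\rho_{0}(y,\bar{a}) = o(y \cdot a)$ and
  $\rho_{n+1}(y,a \cons e) = \rho_{n}(y \cdot a,e)$, so
  $h_{Y} : Y \to W$ is a morphism. Induction on $n$ gives
  $h_{Y'}v = h_{Y}$ for every morphism $v$. Idempotents split because
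  $\Cat{C}/Z$ has equalizers, so Lemma \ref{lemma:cocone}(i) applies.
\end{proof}

The next proposition is a form, without coproducts, of the prefixed
point criterion of \cite{bdm}.

\begin{proposition}
  \label{prop:prefixed}
  Let $P_{0}(X) = \sum_{i : I} X^{A_{i}}$. Suppose that some object $X$
  has an arrow $\beta : I \to X$ and a monic arrow
  $\sigma : P_{0}X \to X$. Then, for every family $\Omega$ over $I$, the
  functor $P$ of \eqref{eq:P} has a final coalgebra.
\end{proposition}
\begin{proof}
  Put $Z = X^{\N}$ and define $\theta : P_{0}Z \to Z$ by
  \[
    \theta(i,u)_{0} = \beta(i)\,, \qquad
    \theta(i,u)_{n+1} = \sigma(i,\lambda a.u(a)_{n})\,.
  \]
  Since $\sigma$ is monic, $\theta(i,u)$ determines $i$ and all the
  $u(a)_{n}$. So $\theta$ is monic.

  Write the structure of a $P$-coalgebra $Y$ as
  $y \mapsto (i_{y},b_{y},\lambda a.y \cdot a)$. There is exactly one
  $h : Y \to Z$ such that
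  \begin{equation}
    \label{eq:corec}
    h(y) = \theta(i_{y},\lambda a.h(y \cdot a))\,.
  \end{equation}
  Indeed, this equation is the recursion in $X^{Y}$ given by
  $h(y)_{0} = \beta(i_{y})$ and
  $h(y)_{n+1} = \sigma(i_{y},\lambda a.h(y \cdot a)_{n})$. By
  uniqueness, morphisms of coalgebras commute with these arrows $h$.

  Consider the graph on $Z$ with
  \[
    E = \sum_{(i,u) : P_{0}Z} A_{i}\,, \qquad
    s(i,u,a) = \theta(i,u)\,, \qquad t(i,u,a) = u(a)\,.
  \]
  As outputs take $\sum_{(i,u) : P_{0}Z} \Omega_{i}$, lying over $Z$
  through $\theta$. An automaton over this graph consists of an arrow
  $h : Y \to Z$, outputs $(i_{y},u_{y},b_{y})$ with
  $\theta(i_{y},u_{y}) = h(y)$, and an action. Since $\theta$ is monic,
  the edges with source $h(y)$ are the triples $(i_{y},u_{y},a)$ with
  $a : A_{i_{y}}$. The action therefore consists of elements $y \cdot a$
  of $Y$, for $a : A_{i_{y}}$, such that $h(y \cdot a) = u_{y}(a)$.

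  The last equation determines $u_{y}$. What remains is exactly a
  $P$-coalgebra together with a solution $h$ of \eqref{eq:corec}, and
  the morphisms of automata are the morphisms of coalgebras commuting
  with $h$. So $\coalg{P}$ is isomorphic to the category of automata,
  which has a terminal object by Lemma \ref{lemma:graph}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:characterization}]
  The functor $D_{I}$ is indexed by $I^{2}$, so (a) implies (b).

  Assume (b) and let $R$ be the final coalgebra. The inverse of its
  structure is monic, hence a padding. The coalgebra
  $i \mapsto (i,i,\lambda p.i)$ on $I$ gives an arrow $I \to R$. This
  arrow is monic, since the first component of $R \to D_{I}R$ is a
  retraction of it. So (c) holds.

  Assume (c). Paddings pass to finite products and to powers $R^{B}$,
  where they are defined pointwise. An $I$-padding $\delta$ and an
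  $I'$-padding $\delta'$ on $R$ give the $(I \times I')$-padding
  \[
    ((i,i'),(j,j'),x) \;\mapsto\;
    \delta\bigl(i,j,\lambda p.\,\delta'(i',j',\lambda p'.x(p,p'))\bigr)\,.
  \]
  Thus (c) holds for $I^{k}$, with the object $R^{k}$, and we may
  suppose that $k = 1$.

  Let $\iota : I \to R$ be the given monic arrow and let $P$ be as in
  \eqref{eq:P}. Put $A = \sum_{i : I} A_{i}$ and
  $X = R \times R^{\N \times A^{\N}}$. Then $X$ has an $I$-padding
  $\delta$, and constant functions give an arrow $I \to R \to X$. Define
  $P_{0}X \to R \times X^{A}$ by
  \[
    (i,u) \;\mapsto\;
    \bigl(\,\iota(i),\ \lambda (j,a).\,\delta(i,j,\lambda p.u(a))\,\bigr)\,.
  \]
  Here $a : A_{j}$, and $u(a)$ is defined under the hypothesis
  $p : [i = j]$. This arrow is monic: its first component determines
  $i$, and its second component at $(i,a)$ then determines $u(a)$. The
  section of Lemma \ref{lemma:automata} is a monic arrow
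  $R \times X^{A} \to X$. So Proposition \ref{prop:prefixed} gives (a).
  Finite limits follow because $P$ preserves pullbacks.
\end{proof}

\begin{corollary}
  All polynomial endofunctors of $\Cat{C}$ have final coalgebras if and
  only if all the functors $D_{I}$ do.
\end{corollary}

The categorical existence theorems recalled in the introduction are
three ways of satisfying (c). If the diagonal of $I$ is a coproduct
injection, take $R = I$, and let $\delta(i,j,x)$ be the value of $x$ on
the diagonal and $i$ on its complement. In a quasitopos, take for $R$
the partial map classifier of $I$, and extend the projection
$I \times R \to R$ along the regular monomorphism
$I \times R \to D_{I}R$. With disjoint coproducts and W-types, take for
$R$ the initial algebra of $I + D_{I}$.

\section{The Counterexample}
\label{sec:counterexample}

In this section we reason classically, about sets. We use the basic
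theory of sheaves on a site as in \cite[Chapter III]{mm}.

\subsection{The Site}

A \emph{word} is a binary sequence whose length is an ordinal less than
$\omega^{2}$. Words form a monoid under concatenation, in which
$wv = wv'$ implies $v = v'$. We write $\omega k$ for the sum of $k$
copies of $\omega$.

A \emph{term} in $p$ variables is a formal expression $wx_{j}$, where
$w$ is a word and $1 \leq j \leq p$. Words act on terms by
$v(wx_{j}) = (vw)x_{j}$. A term \emph{begins with} $v$ if it has the
form $v\tau$; the term $\tau$ is then unique. Let $\Cat{S}$ be the
category whose objects are the positive integers and whose arrows
$p \to n$ are the $n$-tuples of terms in $p$ variables. Composition is
substitution: if $f_{i} = wx_{j}$, then $(fg)_{i} = wg_{j}$.

For words $u_{1},\ldots,u_{n}$, the arrow
$(u_{1}x_{1},\ldots,u_{n}x_{n}) : n \to n$ is monic, and $f$ factors
through it exactly when each $f_{i}$ begins with $u_{i}$. For
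$\ell < \omega$ let $U_{\ell}(n)$ be the finite set of these arrows in
which every $u_{i}$ has length $\ell$. The sieve it generates consists
of the arrows into $n$ all of whose words have length at least $\ell$.
Each such arrow factors through exactly one member of $U_{\ell}(n)$.

Declare a sieve on $n$ to be covering if it contains some
$U_{\ell}(n)$. This is a Grothendieck topology. Maximal sieves cover.
Stability holds because, for $f : p \to n$ and $v \in U_{\ell}(p)$, the
words of $fv$ have length at least $\ell$. Transitivity holds because
$U_{\ell}(n)$ is finite and
$U_{\ell}(n) \circ U_{\ell'}(n) = U_{\ell + \ell'}(n)$.

For a presheaf $X$, an element $\xi \in X(n)$ and an arrow
$f : p \to n$, write $\xi f \in X(p)$ for the restriction. By unique
factorization, $X$ is a sheaf if and only if, for all $n$ and $\ell$,
the map
\begin{equation}
  \label{eq:sheaf}
  X(n) \to \prod_{u \in U_{\ell}(n)} X(n)\,, \qquad
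  \xi \mapsto (\xi u)_{u}
\end{equation}
is bijective. Let $\Sh$ be the topos of sheaves.

\subsection{Sheaves of Finite Depth}

For $k \geq 0$, write $\tau \sim_{k} \tau'$ if the terms $\tau$ and
$\tau'$ are equal or begin with the same word of length $\omega k$.
Extend this to parallel arrows componentwise. These are equivalence
relations, they become finer as $k$ grows, and $\sim_{0}$ relates all
parallel arrows. They are compatible with composition on both sides.
Indeed, substituting into a term preserves its beginning; and if two
terms begin with a word $w$ of length $\omega k$, then after prefixing
$v$ they begin with $vw$, whose length is at least $\omega k$.

\begin{definition}
  The \emph{depth} of a presheaf $X$ is the least $k$ such that
  $\xi f = \xi f'$ for all $\xi$ and all $f \sim_{k} f'$. It is $\infty$
  if there is no such $k$. We let $\Cat{B}$ be the full subcategory of
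  $\Sh$ on the sheaves of finite depth.
\end{definition}

The depth of a subobject of $X$ is at most the depth of $X$.

\begin{lemma}
  \label{lemma:colimits}
  For $k \geq 1$, the sheaves of depth at most $k$ are closed under
  small limits and colimits in $\Sh$.
\end{lemma}
\begin{proof}
  Limits and colimits of presheaves are computed objectwise and so
  preserve the bound. It remains to show that the associated sheaf
  $\mathbf{a}X$ of a presheaf $X$ of depth at most $k$ has depth at most
  $k$.

  Let $\xi \in \mathbf{a}X(n)$ and $f \sim_{k} f' : p \to n$. Choose
  $\ell$ such that $\xi u$ comes from $X(n)$ for all
  $u \in U_{\ell}(n)$. For $v \in U_{\ell}(p)$ write $fv = ug$ and
  $f'v = u'g'$, with $u,u' \in U_{\ell}(n)$. We have
  $fv \sim_{k} f'v$. Since $k \geq 1$, deleting the first $\ell$ letters
  of a word of length $\omega k$ leaves a word of length $\omega k$.
  Hence $u = u'$ and $g \sim_{k} g'$. It follows that
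  \[
    \xi fv = (\xi u)g = (\xi u)g' = \xi f'v\,.
  \]
  This holds for all $v \in U_{\ell}(p)$, so $\xi f = \xi f'$.
\end{proof}

Closure under dependent products rests on the following factorization.

\begin{lemma}
  \label{lemma:factorization}
  Let $f \sim_{k + m} f' : p \to n$. There are an object $q$ and arrows
  $e : q \to n$, $\pi : q \to p$ and $r,r' : p \to q$ such that
  \[
    er = f\,, \quad er' = f'\,, \quad \pi r = \pi r' = \id\,, \quad
    e \sim_{k} f\pi\,, \quad r \sim_{m} r'\,.
  \]
\end{lemma}
\begin{proof}
  Put $q = p + n$ and $\pi = (x_{1},\ldots,x_{p})$, and let
  $r_{j} = r'_{j} = x_{j}$ for $j \leq p$. Let $1 \leq i \leq n$. If
  $f_{i} = f'_{i}$, put $e_{i} = f_{i}$ and
  $r_{p+i} = r'_{p+i} = x_{1}$. Otherwise $f_{i}$ and $f'_{i}$ begin
  with the same word of length $\omega k + \omega m$. So $f_{i} = w\tau$
  and $f'_{i} = w\tau'$, where $w$ has length $\omega k$ and
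  $\tau \sim_{m} \tau'$. In this case put
  \[
    e_{i} = wx_{p+i}\,, \qquad r_{p+i} = \tau\,, \qquad r'_{p+i} = \tau'\,.
  \]
  The equations and the relation $r \sim_{m} r'$ hold by construction.
  The term $(f\pi)_{i}$ is $f_{i}$. In the first case it equals $e_{i}$,
  and in the second case both begin with $w$. So $e \sim_{k} f\pi$.
\end{proof}

We recall the dependent product of presheaves. Let $X \to Y$ and
$g : Y \to Z$ be given. An element of $(\Pi_{g}X)(n)$ is a pair
$(z,\varphi)$ with $z \in Z(n)$, where $\varphi$ assigns to each
$f : p \to n$ and each $y \in Y(p)$ with $g(y) = zf$ an element
$\varphi(f,y) \in X(p)$ over $y$, subject to
$\varphi(f,y)r = \varphi(fr,yr)$. Restriction is given by
\[
  (z,\varphi)f = \bigl(\,zf,\ (r,y) \mapsto \varphi(fr,y)\,\bigr)\,.
\]
If $X$, $Y$ and $Z$ are sheaves, this is a sheaf and is the dependent
product in $\Sh$.

\begin{proposition}
  \label{prop:pi}
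  $\depth(\Pi_{g}X) \leq \depth(Z) + \depth(X)$.
\end{proposition}
\begin{proof}
  Let $Z$ and $X$ have finite depths $k$ and $m$, and let
  $(z,\varphi) \in (\Pi_{g}X)(n)$. If $f \sim_{k+m} f'$, then $zf = zf'$,
  and $fr \sim_{k+m} f'r$ for every $r$. So it is enough to prove that
  $\varphi(f,y) = \varphi(f',y)$ whenever $f \sim_{k+m} f'$ and
  $g(y) = zf$.

  Take $e,\pi,r,r'$ from Lemma \ref{lemma:factorization}. Since $Z$ has
  depth $k$, we have $g(y\pi) = zf\pi = ze$. Thus
  $\xi = \varphi(e,y\pi)$ is defined. Since $X$ has depth $m$,
  \[
    \varphi(f,y) = \varphi(er,y\pi r) = \xi r
    = \xi r' = \varphi(er',y\pi r') = \varphi(f',y)\,. \qedhere
  \]
\end{proof}

\begin{corollary}
  \label{cor:B}
  The category $\Cat{B}$ is a locally Cartesian closed pretopos with
  finite colimits and a natural number object. Its inclusion in $\Sh$
  preserves this structure.
\end{corollary}
\begin{proof}
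  It is a full subcategory of a topos, closed under finite limits and
  finite colimits by Lemma \ref{lemma:colimits}, and under dependent
  products by Proposition \ref{prop:pi}. The natural number object of
  $\Sh$ is a countable sum of copies of $1$, so it has depth at most
  $1$.
\end{proof}

\subsection{A Functor that Increases the Depth}

A word $w$ acts continuously on Cantor space $C = 2^{\omega}$, sending
$\alpha$ to the first $\omega$ letters of $w\alpha$. This is a monoid
action. So an arrow $f : p \to n$ induces, functorially, a continuous
map $|f| : C^{p} \to C^{n}$, and $f \sim_{1} f'$ implies $|f| = |f'|$.

For a topological space $Z$, let $\underline{Z}(n)$ be the set of
continuous maps $C^{n} \to Z$, with $\gamma f = \gamma \circ |f|$. The
maps $|u|$, for $u \in U_{\ell}(n)$, are homeomorphisms onto the blocks
of a clopen partition of $C^{n}$. Hence \eqref{eq:sheaf} is bijective,
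and $\underline{Z}$ is a sheaf of depth at most $1$.

If $Z$ is discrete, then by compactness every continuous map
$C^{n} \to Z$ is constant on the blocks of one of these partitions. So
$\underline{Z}$ is the sheaf associated to the constant presheaf $Z$. In
particular $\underline{2} = 1 + 1$ and $\underline{\omega} = \N$. Since
$X^{\N}$ is a countable product of copies of $X$, in $\Cat{B}$ we have
\begin{equation}
  \label{eq:cantor}
  2^{\N} \cong \underline{C}\,,
\end{equation}
and the point $0 = \lambda n.0$ corresponds to the zero sequence.

Fix a space $Z$ and a point $z \in Z$ that is a limit of a sequence of
points $z_{m} \neq z$. The main case is $Z = C$ and $z = 0$. For a point
$a : 1 \to I$ in any locally Cartesian closed category, put
\[
  L_{a}(X) = \sum_{i : I} X^{[i = a]}\,.
\]
This is the dependent product of $X \to 1$ along $a$. So an element of
$(L_{z}X)(n)$ is a pair $(\gamma,\varphi)$, where $\gamma : C^{n} \to Z$
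is continuous and $\varphi$ assigns an element $\varphi(f) \in X(p)$ to
each $f : p \to n$ such that $\gamma f$ is constantly $z$, subject to
$\varphi(f)r = \varphi(fr)$.

\begin{lemma}
  \label{lemma:growth}
  For all $k \geq 1$, the sheaf $L_{z}^{k}(1)$ has depth at least $k$.
\end{lemma}
\begin{proof}
  For each $n$ define $\gamma : C^{n} \to Z$ as follows. It sends
  $(0,\ldots,0)$ to $z$. It sends any other tuple to $z_{m}$, where $m$
  is the first position at which some component has the letter $1$. This
  map is continuous. Let
  \[
    s = (0^{\omega}x_{1},\ldots,0^{\omega}x_{n}) : n \to n\,.
  \]
  The map $\gamma f$ is constantly $z$ if and only if $|f|$ is
  constantly zero. A finite word can be followed by the letter $1$, so
  this happens if and only if every $f_{i}$ begins with $0^{\omega}$.
  Equivalently, $f = sg$ for some $g$, which is then unique.

  In particular $\gamma s \neq \gamma$, although $s \sim_{0} \id$. So
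  $L_{z}(1) = \underline{Z}$ has depth at least $1$. The lemma follows
  by induction once we prove that, for $k \geq 0$,
  \[
    \depth(L_{z}X) \leq k + 1 \quad\text{implies}\quad \depth(X) \leq k\,.
  \]
  Let $\xi \in X(n)$ and $f \sim_{k} f' : p \to n$. The rule
  $\varphi(sg) = \xi g$ defines an element $(\gamma,\varphi)$ of
  $(L_{z}X)(n)$. Since $\omega + \omega k = \omega(k+1)$, we have
  $sf \sim_{k+1} sf'$. Hence $(\gamma,\varphi)sf = (\gamma,\varphi)sf'$.
  Evaluating the second components at the identity gives
  $\xi f = \varphi(sf) = \varphi(sf') = \xi f'$.
\end{proof}

Structure preserving functors need not preserve final coalgebras. To
reach the free categories, we use an obstruction that can be
transported along them.

\begin{proposition}
  \label{prop:obstruction}
  Let $\Cat{C}$ be locally Cartesian closed, and let
  $\Phi : \Cat{C} \to \Cat{B}$ preserve finite limits and dependent
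  products. Suppose that $\Phi$ sends $a : 1 \to I$ to
  $z : 1 \to \underline{Z}$, up to isomorphism. Then $L_{a}$ has no
  weakly final coalgebra. If $\Cat{C}$ has finite coproducts, then
  $1 + L_{a}$ has no fixed point.
\end{proposition}
\begin{proof}
  Write $F = L_{a}$. The functor $\Phi$ preserves monic arrows and sends
  $F^{k}1$ to $L_{z}^{k}1$. By Lemma \ref{lemma:growth}, no object of
  $\Cat{C}$ has all the $F^{k}1$ as subobjects.

  For a coalgebra $c : Y \to FY$ define $c_{k} : Y \to F^{k}1$ by letting
  $c_{0}$ be the unique arrow and $c_{k+1} = F(c_{k})\,c$. By induction,
  $c'_{k}v = c_{k}$ for every morphism $v : (Y,c) \to (Y',c')$. Applying
  this to the morphism $c : (Y,c) \to (FY,Fc)$ gives
  \[
    (Fc)_{k+1} = F\bigl((Fc)_{k}\,c\bigr) = F(c_{k})\,.
  \]
  Now $a : 1 \to I \cong F1$ is a coalgebra, hence so is $F^{k}a$, and
  the last equation shows by induction that $(F^{k}a)_{k}$ is the
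  identity of $F^{k}1$. If $(T,t)$ were weakly final, a morphism
  $v : (F^{k}1,F^{k}a) \to (T,t)$ would satisfy $t_{k}v = \id$. So every
  $F^{k}1$ would be a subobject of $T$, which is impossible.

  Suppose that $T \cong 1 + FT$. Coproduct injections are monic in a
  distributive category \cite{clw}, so both $1$ and $FT$ are subobjects
  of $T$. Since $F$ preserves monic arrows, every $F^{k}1$ is again a
  subobject of $T$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counterexample}]
  Take $Z = C$ and $z = 0$. By \eqref{eq:cantor}, $L_{z}$ is the functor
  $L$ of $\Cat{B}$. Corollary \ref{cor:B} and Proposition
  \ref{prop:obstruction}, with $\Phi$ the identity, give the first
  assertion. Each of the two free categories has a structure preserving
  functor to $\Cat{B}$. This functor preserves the arrow
  $0 : 1 \to 2^{\N}$, so Proposition \ref{prop:obstruction} applies to
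  it as well.
\end{proof}

Since $1 + L$ is polynomial and initial algebras are fixed points, these
three categories also fail to have all W-types.

\section{Further Observations}
\label{sec:further}

\subsection{Decidability is Sharp for Spaces}

Among the index objects of $\Cat{B}$ that come from metrizable spaces,
the sufficient condition of \cite{bdm} is also necessary.

\begin{proposition}
  For a metrizable space $Z$ the following are equivalent:
  $Z$ is discrete; $\underline{Z}$ has decidable equality; every
  polynomial endofunctor of $\Cat{B}$ indexed by $\underline{Z}$ has a
  final coalgebra.
\end{proposition}
\begin{proof}
  If $Z$ is discrete, then $\underline{Z}$ is a constant sheaf. It has
  decidable equality because the constant sheaf functor preserves finite
  limits and sums. Decidable equality gives a padding, so Theorem
  \ref{thm:characterization} gives the final coalgebras. If $Z$ is not
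  discrete, some point $z$ is a limit of a sequence of other points, and
  $L_{z}$ has no final coalgebra by Proposition \ref{prop:obstruction}.
\end{proof}

Thus a single convergent sequence of indices is enough to produce a
counterexample. Individual functors indexed by a space that is not
discrete may still have final coalgebras. For instance $(1 + X)^{\N}$ is
indexed by $2^{\N}$, as $L$ is, and it has one by Theorem
\ref{thm:finite}(i).

\subsection{Finitary Inductive Types do not Help}

One might hope to obtain all M-types by assuming, beyond $\N$, some
infinitely branching inductive types, such as the initial algebra of
$1 + X + X^{\N}$. The category $\Cat{B}$ already has these.

\begin{proposition}
  Every endofunctor $P(X) = \sum_{i=1}^{n} \Omega_{i} \times X^{A_{i}}$
  of $\Cat{B}$ has an initial algebra.
\end{proposition}
\begin{proof}
  The same formula defines an accessible endofunctor of $\Sh$. Its
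  initial algebra is therefore reached by iterating $P$ transfinitely
  from the initial object, taking colimits at limit stages
  \cite{adamek}. Let $k \geq 1$ bound the depths of the $\Omega_{i}$ and
  the $A_{i}$. The exponential $X^{A_{i}}$ is the dependent product of
  $X \times A_{i}$ along $A_{i} \to 1$, and $1$ has depth $0$. By
  Proposition \ref{prop:pi} and Lemma \ref{lemma:colimits}, every stage
  of the iteration has depth at most $k$. So the initial algebra lies in
  $\Cat{B}$.
\end{proof}

\end{document}
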